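# A short proof of the almost sure invariance principle for endomorphisms of $\mathbb P^k$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dupont proved the almost sure invariance principle for the equilibrium measure of a holomorphic endomorphism of $\mathbb P^k$ and for observables with analytic singularities. We give a short, elementary proof, with error $o(n^{1/4+\varepsilon})$. The Bernoulli coding, which is the hard part of the original argument, comes from one integral inequality and Fubini's theorem. Apart from basic geometry and probability, the only result we quote is the Skorokhod embedding of a martingale.

## 1. Introduction

Let $f$ be a holomorphic endomorphism of $\mathbb P^k$ of algebraic degree $d\ge2$, and put $D=d^k$. Let $\eta=dd^c\log\|X\|^2$ be the Fubini–Study form, normalized so that $\int\eta^k=1$. The forms $\eta_n=d^{-n}(f^n)^*\eta$ are smooth, closed, semipositive and cohomologous to $\eta$. The equilibrium measure is the $f$-invariant probability measure $\mu=\lim\eta_n^k$ (see [Si]).

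Dupont's class $\mathcal U$ consists of the functions $\psi:\mathbb P^k\to[-\infty,\infty)$ such that:

- $e^\psi$ is Hölder continuous;
- $N_\psi=\{\psi=-\infty\}$ is a proper algebraic subset, possibly empty;
- if $N_\psi\neq\emptyset$, then $\psi\ge\rho\log\operatorname{dist}(\cdot,N_\psi)$ for some $\rho>0$.

It contains the Hölder functions and $\log\operatorname{Jac}f$. Its elements lie in $L^p(\mu)$ for every finite $p$, by Lemma 5 below.

**Theorem 1.** *Let $\psi\in\mathcal U$ satisfy $\int\psi\,d\mu=0$, and put $S_n=\sum_{j=0}^{n-1}\psi\circ f^j$.*

*(a) The limit $\sigma=\lim n^{-1/2}\|S_n\|_2$ exists, and*
$$\sigma^2=\int\psi^2\,d\mu+2\sum_{j\ge1}\int\psi\cdot\psi\circ f^j\,d\mu .$$

*(b) If $\sigma=0$, then $\psi=u-u\circ f$ $\mu$-a.e. for some $u\in L^2(\mu)$.*

*(c) If $\sigma>0$, then some probability space carries a process $(S_n')$ with the same law as $(S_n)$ and a standard Brownian motion $W$ such that, almost surely,*
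$$S_n'=W(\sigma^2n)+o(n^{1/4+\varepsilon})\quad\text{for every }\varepsilon>0 .$$

This is the main theorem of [Du1] (Theorem C there), where the error is $o(n^{1/2-\gamma})$ for an unspecified $\gamma>0$. Part (c) is the almost sure invariance principle (ASIP).

We also reprove Dupont's coding theorem, in a mean-square form. Let $A=\{1,\dots,D\}$, and let $\Sigma=A^{\mathbb N}$ carry the shift $s$ and the uniform product measure $\nu$.

**Theorem 2.** *Fix $\lambda\in(d^{-1/2},1)$. For Lebesgue almost every $z\in\mathbb P^k$ there are bijections $z_n:A^n\to f^{-n}(z)$ such that $\omega(\alpha)=\lim z_n(\alpha_0,\dots,\alpha_{n-1})$ exists for $\nu$-a.e. $\alpha\in\Sigma$, and*
$$f\circ\omega=\omega\circ s,\qquad \omega_*\nu=\mu,\qquad \|\operatorname{dist}(z_n,\omega)\|_{L^2(\nu)}\le C\lambda^n .$$

### Earlier proofs

For $k=1$, the coding and the ASIP are due to Przytycki, Urbański and Zdunik [PUZ], who use the Koebe distortion theorem. I know of three approaches in higher dimension.

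1. Dupont [Du1] proves a quantitative form of the Briend–Duval theorem on inverse branches [BrD]. This needs degree and volume estimates for the postcritical set, thin discs avoiding that set, and moduli of annuli. He then uses the Hölder potentials of $\mu$ and the Philipp–Stout ASIP [PS]. The sequel [Du2] relies on the same inverse-branch theorem.

2. Bayraktar [Ba] gives the shortest earlier route that I know. It treats Hölder observables and differences of quasi-plurisubharmonic functions (d.s.h. functions), even for non-autonomous systems. For a single map the stated error is $o(n^\gamma)$ with $\gamma>3/8$. The proof uses the theory of d.s.h. functions, the exponential estimates of Dinh, Nguyên and Sibony [DNS], interpolation, and the Cuny–Merlevède ASIP for reverse martingales [CM].

3. Bianchi and Dinh [BiD] construct norms in which the transfer operator has a spectral gap. They obtain many limit theorems for a class of equilibrium states. Their observables are continuous and $f$ satisfies a genericity condition.

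### What is new

The contribution is the proof. Its new step is to choose the edges of the coding tree by averaging (Lemmas 3 and 4). We bound the *mean* length of *all* lifts of a generic segment. There are then no inverse branches on discs to construct, and no bad branches to count. All we need to know about the postcritical set is that it has real codimension two.

The mean-square estimate reduces the treatment of singular observables to one truncation. A telescoping sum then gives an ordinary forward martingale. The proof uses only smooth forms. It needs no function space for the transfer operator and quotes no invariance principle.

The other ideas are borrowed. The tree is that of [PUZ]. The comparison of $d^{(k-1)n}$ with $d^{kn}$ underlies [BrD] and the Sobolev estimates of Dinh and Sibony [DS]. Choosing paths along which a given function is integrable goes back to Fuglede [Fu]. Lemma 5 is known (see [DNS]), and we prove it by a standard integration by parts. Section 4 follows the methods of Gordin [Go] and Strassen [St].

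Sections 2–4 contain the complete proofs. Section 5 is not needed for them: it recovers Dupont's precise formulation of the coding theorem. The letters $C,c$ denote positive constants that may change from line to line.

## 2. The coding: proof of Theorem 2

Let $V_n$ be the set of critical values of $f^n$, and let $V=\bigcup_nV_n$. This is a countable union of algebraic hypersurfaces. For $y\notin V$ put
$$h_n(y)=D^{-n}\sum_{f^n(x)=y}\|(f^n)'(x)^{-1}\|^2,$$
where the norm is taken in the Fubini–Study metric. Put $h_n=0$ on $V$.

**Lemma 3.** $\int h_n\,\eta^k\le k\,d^{-n}$.

*Proof.* Let $a_1,\dots,a_k$ be the singular values of $(f^n)'(x)$. At $x$,
$$(f^n)^*\eta^k=\Big(\prod_j a_j^2\Big)\eta^k,\qquad (f^n)^*\eta^{k-1}\wedge\eta=\frac1k\Big(\sum_i\prod_{j\ne i}a_j^2\Big)\eta^k .$$
Off the critical set, $\|(f^n)'(x)^{-1}\|=1/\min_i a_i$. Changing variables, we get
$$\int h_n\,\eta^k=D^{-n}\int\|(f^n)'(x)^{-1}\|^2\,(f^n)^*\eta^k\le kD^{-n}\int (f^n)^*\eta^{k-1}\wedge\eta .$$
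The last integral equals $d^{(k-1)n}$. ∎

A piecewise smooth path $\gamma:[0,1]\to\mathbb P^k\setminus V$ has $D^n$ lifts under $f^n$. Let $\ell_n(\gamma)$ be the root mean square of their lengths. Call $\gamma$ *good* if $\ell_n(\gamma)=O(\lambda^n)$. The reverse of a good path is good. So is a concatenation of two good paths, by Minkowski's inequality.

**Lemma 4.** *There is a point $o$ such that the set $G$ of points joined to $o$ by a good path has full Lebesgue measure.*

*Proof.* Since $\lambda^2d>1$, Lemma 3 shows that $H=\sum_n\lambda^{-2n}h_n$ is integrable. For every ball $B$ in an affine chart $\mathbb C^k$,
$$\int_B\int_B\int_0^1H\big((1-t)x+ty\big)\,dt\,dx\,dy\le4^k\operatorname{vol}(B)\int_BH(x)\,dx<\infty .$$
To see this, substitute $(1-t)x+ty$ for $x$ when $t\le1/2$, and for $y$ when $t\ge1/2$.

By Fubini's theorem we can fix $o\in\mathbb C^k\setminus V$ such that, for almost every $y$, the segment $\gamma(t)=(1-t)o+ty$ satisfies $\int_0^1H(\gamma(t))\,dt<\infty$. For almost every $y$ this segment also avoids $V$. Indeed, the real cone over $V\cap\mathbb C^k$ with vertex $o$ is a countable union of smooth images of manifolds of dimension at most $2k-1$.

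At each time $t$, the lifts of such a segment pass through the $D^n$ preimages of $\gamma(t)$. The Cauchy–Schwarz inequality therefore gives
$$\ell_n(\gamma)^2\le C\int_0^1h_n(\gamma(t))\,dt\le C\lambda^{2n}\int_0^1H(\gamma(t))\,dt .$$
So $\gamma$ is good. ∎

**The tree.** Any two points of $G$ are joined by a good path. Since $f$ maps null sets to null sets, almost every $z$ satisfies
$$z\in G,\qquad f^{-1}(z)\subset G. \tag{1}$$
Fix such a $z$. Write $f^{-1}(z)=\{x_a:a\in A\}$ and choose good paths $\gamma_a$ from $z$ to $x_a$. For $\alpha\in\Sigma$ put $z_0(\alpha)=z$. Let $z_{n+1}(\alpha)$ be the endpoint of the lift of $\gamma_{\alpha_n}$ under $f^n$ that starts at $z_n(\alpha)$.

Lifting $\gamma_a$ gives a bijection $f^{-n}(z)\to f^{-n}(x_a)$. By induction, $z_n$ depends only on $\alpha_0,\dots,\alpha_{n-1}$ and defines a bijection $A^n\to f^{-n}(z)$. Since $f$ maps lifts under $f^n$ to lifts under $f^{n-1}$, induction also gives $f\circ z_{n+1}=z_n\circ s$.

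The point $z_n$ is uniformly distributed on $f^{-n}(z)$ and independent of $\alpha_n$. Hence
$$\int\operatorname{dist}(z_n,z_{n+1})^2\,d\nu\le\frac1D\sum_{a\in A}\ell_n(\gamma_a)^2\le C\lambda^{2n}.$$
Thus $\sum_n\operatorname{dist}(z_n,z_{n+1})$ converges in $L^2$ and almost everywhere. So $\omega=\lim z_n$ exists almost everywhere, $\|\operatorname{dist}(z_n,\omega)\|_2\le C\lambda^n$, and $f\circ\omega=\omega\circ s$.

It remains to identify $\omega_*\nu$. Let $\varphi$ be a $1$-Lipschitz function, and let $\Lambda^n\varphi(y)$ be its average over $f^{-n}(y)$. For $y\in G$, lifting a good path $\gamma$ from $z$ to $y$ gives
$$|\Lambda^n\varphi(y)-\Lambda^n\varphi(z)|\le\ell_n(\gamma)\to0 .$$
Also $\Lambda^n\varphi(z)=\int\varphi\circ z_n\,d\nu\to\int\varphi\circ\omega\,d\nu$. By dominated convergence,
$$\int\varphi\,\eta_n^k=\int\Lambda^n\varphi\;\eta^k\longrightarrow\int\varphi\circ\omega\,d\nu .$$
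Therefore $\omega_*\nu=\mu$. ∎

## 3. Singular observables

**Lemma 5.** *If $\psi\in\mathcal U$, then $\mu\{\psi<-t\}\le Ce^{-ct}$ for $t\ge0$. Since $\psi$ is bounded above, it lies in $L^p(\mu)$ for all $p<\infty$.*

*Proof.* If $N_\psi$ is empty, $\psi$ is bounded. Otherwise choose a nonzero homogeneous polynomial $Q$, of degree $q\ge1$, that vanishes on $N_\psi$. The function $g=|Q(X)|^2/\|X\|^{2q}$ is smooth on $\mathbb P^k$. Hence $g\le C\operatorname{dist}(\cdot,N_\psi)\le Ce^{\psi/\rho}$, and it suffices to prove that $\mu\{g\le r\}\le Cr^c$ for $0<r<1$.

For $r>0$ put $\varphi_r=\log(g+r)$. The form
$$\theta_r=dd^c\varphi_r+q\eta=dd^c\log\big(|Q|^2+r\|X\|^{2q}\big)$$
is semipositive, because the argument of the logarithm is a sum of squared moduli of polynomials.

Write $\eta_1-\eta=dd^cv$ with $v$ smooth, and put $\Theta_n=\sum_{j=0}^{k-1}\eta_{n+1}^j\wedge\eta_n^{k-1-j}$. Then $\eta_{n+1}^k-\eta_n^k=d^{-n}dd^c(v\circ f^n)\wedge\Theta_n$. The measures $\theta_r\wedge\Theta_n$ and $q\eta\wedge\Theta_n$ are positive and have mass $kq$. By Stokes' theorem,
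$$\Big|\int\varphi_r\,(\eta_{n+1}^k-\eta_n^k)\Big|=d^{-n}\Big|\int(v\circ f^n)\,(\theta_r-q\eta)\wedge\Theta_n\Big|\le2kq\|v\|_\infty d^{-n}.$$
Summing, we obtain, uniformly in $r$,
$$\Big|\int\varphi_r\,d\mu-\int\varphi_r\,\eta_n^k\Big|\le Cd^{-n}. \tag{2}$$

Let $a=1/(2q)$. Then $\int g^{-a}\eta^k<\infty$. Indeed, around any point there are affine coordinates in which $Q$ is monic of degree $q$ in $x_1$. If $c_1,\dots,c_q$ are its roots in $x_1$, then $|Q|^{-1/q}\le\sum_i|x_1-c_i|^{-1}$. The integral of this sum over a fixed disc is bounded independently of the roots.

Now consider
$$b=\varphi_{2r}-\varphi_r=\log\Big(1+\frac r{g+r}\Big).$$
We have $0\le b\le\min(1,r/g)\le(r/g)^a$, and $b\ge\log(3/2)$ on $\{g\le r\}$. By the chain rule, $\eta_n^k\le K^n\eta^k$ for some $K>1$. So (2) yields
$$\mu\{g\le r\}\le C\int b\,d\mu\le C\,(K^nr^a+d^{-n}).$$
Take the largest $n$ with $K^n\le r^{-a/2}$. Both terms are then $O(r^c)$. ∎

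Fix a coding map $\omega$ from Theorem 2. For $\psi\in\mathcal U$ put
$$\chi=\psi\circ\omega,\qquad\chi_n=\mathbb E(\chi\mid\alpha_0,\dots,\alpha_{n-1}).$$

**Lemma 6.** *For each $p\in[1,\infty)$ there is $\kappa\in(0,1)$ such that $\|\chi-\chi_n\|_p\le C\kappa^n$.*

*Proof.* Let $\beta\le2/p$ be a Hölder exponent of $e^\psi$, and put $\psi_t=\max(\psi,-t)$ for $t\ge0$. The logarithm is $e^t$-Lipschitz on $[e^{-t},\infty)$, so
$$|\psi_t(x)-\psi_t(y)|\le Ce^t\operatorname{dist}(x,y)^\beta .$$
Lemma 5 gives $\|\psi-\psi_t\|_{L^p(\mu)}\le Ce^{-ct}$. Since $\psi_t\circ z_n$ depends only on $\alpha_0,\dots,\alpha_{n-1}$, Theorem 2 gives
$$\|\chi-\chi_n\|_p\le2\|\chi-\psi_t\circ z_n\|_p\le Ce^{-ct}+Ce^t\lambda^{\beta n}.$$
Choose $t$ with $e^{-t}=\lambda^{\beta n/2}$. ∎

## 4. Proof of Theorem 1

Assume that $\int\psi\,d\mu=0$, so that $\chi_0=0$. Take $\kappa$ from Lemma 6 with $p=4$. By Theorem 2, the processes $(\psi\circ f^j)$ and $(\chi\circ s^j)$ have the same law.

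### Parts (a) and (b)

Put $R_j=\mathbb E(\chi\cdot\chi\circ s^j)$. Since $\chi_j$ and $\chi\circ s^j$ are independent,
$$|R_j|=\big|\mathbb E\big((\chi-\chi_j)\cdot\chi\circ s^j\big)\big|\le C\kappa^j. \tag{3}$$
Hence, with $\sigma^2=R_0+2\sum_{j\ge1}R_j$,
$$\|S_n\|_2^2=nR_0+2\sum_{j=1}^{n-1}(n-j)R_j=n\sigma^2+O(1).$$
This proves (a).

If $\sigma=0$, then $(S_n)$ is bounded in $L^2(\mu)$, and so is $u_N=\frac1N\sum_{n=1}^NS_n$. Moreover
$$u_N-u_N\circ f=\psi-\tfrac1NS_N\circ f\longrightarrow\psi\quad\text{in }L^2(\mu).$$
Any weak limit point $u$ of $(u_N)$ satisfies $\psi=u-u\circ f$. This proves (b).

### Part (c)

We use the following classical theorem ([St]; see [HH, Theorem A.1]).

**Skorokhod embedding.** *Let $(M_n)$ be a martingale in $L^4$ with $M_0=0$. Some probability space carries a standard Brownian motion $W$, a filtration $(\mathcal G_n)$ and random times $0=T_0\le T_1\le\cdots$ with the following properties. The process $M_n'=W(T_n)$ has the same law as $(M_n)$. Both $T_n$ and $M'_n$ are $\mathcal G_n$-measurable. The increments $\tau_n=T_{n+1}-T_n$ and $Y_n'=M_{n+1}'-M_n'$ satisfy*
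$$\mathbb E(\tau_n\mid\mathcal G_n)=\mathbb E\big((Y_n')^2\mid\mathcal G_n\big),\qquad\mathbb E\,\tau_n^2\le C\,\mathbb E\,(Y_n')^4,$$
*where $C$ is an absolute constant.*

**Step 1: a martingale.** Regard $\chi$ as a function on the two-sided Bernoulli shift $A^{\mathbb Z}$. Put $\delta_m=\chi_{m+1}-\chi_m$, so that $\chi=\sum_{m\ge0}\delta_m$ and $\|\delta_m\|_4\le C\kappa^m$. The series
$$Y=\sum_{m\ge0}\delta_m\circ s^{-m},\qquad w=\sum_{m\ge1}\sum_{j=1}^m\delta_m\circ s^{-j}$$
converge in $L^4$. Telescoping gives $\chi=Y+w\circ s-w$.

The function $\delta_m\circ s^{-m}$ depends only on $\alpha_{-m},\dots,\alpha_0$, and its average over $\alpha_0$ is zero. So $M_n=\sum_{j=0}^{n-1}Y\circ s^j$ is a martingale for the $\sigma$-algebras generated by $(\alpha_i)_{i<n}$, and
$$S_n\circ\omega=M_n+w\circ s^n-w. \tag{4}$$
Since $\|M_n\|_2=\sqrt n\,\|Y\|_2$, it follows that $\mathbb EY^2=\sigma^2$. Since $w\in L^4$, the Borel–Cantelli lemma gives $w\circ s^n=O(n^{1/4})$ almost surely.

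The partial sum $Y^{(m)}=\sum_{i<m}\delta_i\circ s^{-i}$ satisfies $\|Y^2-(Y^{(m)})^2\|_2\le C\kappa^m$. Also $Y^{(m)}\circ s^m$ depends only on $\alpha_1,\dots,\alpha_m$, so it is independent of $Y$. Therefore
$$|\operatorname{Cov}(Y^2,Y^2\circ s^m)|\le C\kappa^m. \tag{5}$$

**Step 2: the embedding times.** Apply the Skorokhod embedding to $(M_n)$, and write
$$\tau_j-\sigma^2=\big(\tau_j-(Y_j')^2\big)+\big((Y_j')^2-\sigma^2\big).$$
The first terms are martingale differences bounded in $L^2$, hence orthogonal. The second terms are centered and stationary, with summable covariances by (5). So for every finite interval $I$ of nonnegative integers,
$$\mathbb E\Big(\sum_{j\in I}(\tau_j-\sigma^2)\Big)^2\le C|I| .$$

For $l\ge1$ and $n\le2^l$, the interval $[0,n)$ is a disjoint union of at most $l$ dyadic subintervals of $[0,2^l)$. By the Cauchy–Schwarz inequality,
$$\mathbb E\max_{n\le2^l}(T_n-\sigma^2n)^2\le l\sum_{I\subset[0,2^l)\text{ dyadic}}C|I|\le C\,l^2\,2^l .$$
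Chebyshev's inequality and the Borel–Cantelli lemma now give, almost surely,
$$T_n=\sigma^2n+o(n^{1/2+\varepsilon})\quad\text{for every }\varepsilon>0. \tag{6}$$

**Step 3: conclusion.** By the reflection principle,
$$\Pr\Big(\sup_{t\ge0,\ |t-\sigma^2n|\le n^{1/2+\varepsilon}}|W(t)-W(\sigma^2n)|>n^{1/4+\varepsilon}\Big)\le Ce^{-n^\varepsilon/2}.$$
These probabilities are summable. Together with (6), and since $\varepsilon$ is arbitrary, this shows that almost surely $M_n'=W(\sigma^2n)+o(n^{1/4+\varepsilon})$ for every $\varepsilon>0$.

Finally, enlarge the probability space by drawing $\alpha'\in A^{\mathbb Z}$ from the regular conditional law of $\alpha$ given the sequence $(M_n)$, evaluated at $(M_n')$. Then $\alpha'$ has the same law as $\alpha$, and $M_n(\alpha')=M_n'$ for all $n$ almost surely. The process $S_n'=S_n(\omega(\alpha'))$ has the same law as $(S_n)$. By (4), $S_n'=M_n'+O(n^{1/4})$ almost surely. This proves (c). ∎

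## 5. Complements

### 5.1. Dupont's Theorems A and B

Lemma 6 and (3) give Theorem B of [Du1]. Theorem A of [Du1] states the convergence of the coding through a tail estimate, which follows from Theorem 2.

Let $\theta,\varepsilon>0$ satisfy $\theta+2\varepsilon<1$, and choose $\lambda$ with $d^{-1}<\lambda^2<d^{-\theta-2\varepsilon}$. By Chebyshev's inequality there is $n_z$ such that
$$\nu\{\operatorname{dist}(z_n,\omega)>d^{-\varepsilon n}\}\le d^{-\theta n}\qquad(n\ge n_z).$$
Let $\tilde n(\alpha)$ be the least $q\ge n_z$ such that $\operatorname{dist}(z_n(\alpha),\omega(\alpha))\le d^{-\varepsilon n}$ for all $n\ge q$. Then
$$\nu\{\tilde n\le q\}\ge1-(1-d^{-\theta})^{-1}d^{-\theta q}\qquad(q\ge n_z).$$
For the invariant sets of full measure, take $\operatorname{supp}\mu$ and $\bigcap_{j\ge0}s^{-j}\Sigma_0$. Here $\Sigma_0$ is the set where $\omega$ is defined, $\omega\in\operatorname{supp}\mu$ and $\tilde n<\infty$.

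### 5.2. The admissible roots

Dupont excludes an explicit null set of roots $z$. Our construction works for every root that he allows.

Call $y$ *tame* if there is $B>0$ such that $\operatorname{dist}(y,V_n)\ge e^{-Bn}$ for all $n\ge1$. By the definition of his exceptional set, his roots and their preimages under $f$ are tame. They therefore satisfy (1), by the following statement.

**Proposition 7.** *Every tame point belongs to $G$.*

*Proof.* Use an affine chart centered at the tame point $y$. For a unit vector $u$ and $\zeta\in\mathbb C$ with $\zeta u\notin V$, put
$$e_n(\zeta,u)=D^{-n}\sum_{f^n(x)=\zeta u}\|(f^n)'(x)^{-1}u\|^2 .$$
By Bézout's theorem, the preimage of a line under $f^n$ has degree, and hence area, at most $d^{(k-1)n}$. So the integral of $e_n(\cdot,u)$ over $\mathbb C$ is at most $Cd^{-n}$. Since $e_n(te^{i\phi},u)=e_n(t,e^{i\phi}u)$, averaging over the unit sphere gives
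$$\int\!\!\int_0^\infty e_n(t,u)\,t\,dt\,du\le Cd^{-n}.$$
Multiply by $d^n/n^2$ and sum over $n$. This shows that $\int_0^\infty e_n(t,u)\,t\,dt=O(n^2d^{-n})$ for almost every $u$.

For almost every $u$, the ray $\mathbb R_+u$ also avoids $V$ and contains a point $Ru\in G$ with $R>0$. Fix $u$ with all these properties. By the Cauchy–Schwarz inequality,
$$\ell_n([ru,Ru])^2\le C\log(R/r)\,n^2d^{-n}\qquad(0<r<R).$$

It remains to treat the initial piece of the ray. Suppose that $\operatorname{dist}(f^n(x),y)\le e^{-Bn}/2$. Since $f$ is Lipschitz, the points $x,\dots,f^{n-1}(x)$ are at distance at least $e^{-Cn}$ from the critical set. By Łojasiewicz's inequality, $\|(f')^{-1}\|$ is bounded by a constant times a negative power of the distance to the critical set. The chain rule then gives $\|(f^n)'(x)^{-1}\|\le e^{Cn^2}$.

Consequently $\ell_n([0,ru])\le d^{-n}$ for $r=e^{-B'n^2}$, if the constant $B'$ is large. Adding the two pieces gives $\ell_n([0,Ru])=O(n^2d^{-n/2})=O(\lambda^n)$. So a good path joins $y$ to a point of $G$. ∎

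### 5.3. A better rate from a deeper theorem

Berkes, Liu and Wu [BLW, Corollary 2.1] prove the ASIP with error $o(n^{1/p})$, $p>2$, for centered $L^p$ functions of a Bernoulli shift. Their hypothesis holds if resampling the coordinate $j$ changes the function by $O(\kappa^{|j|})$ in $L^p$, for some $\kappa<1$.

For $\chi$ this change is zero when $j<0$, and at most $2\|\chi-\chi_j\|_p$ when $j\ge0$. By Lemma 6, for each fixed $\varepsilon>0$ there is thus a coupling in Theorem 1(c) with error $o(n^\varepsilon)$. The same deduction could be made from Dupont's Theorem B. Korepanov [Ko] applied [BLW] in a similar way to nonuniformly hyperbolic systems.
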